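# Radial symmetry of Schrödinger–Poisson–Slater minimizers by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiev, Prinari and Visciglia proved that small-mass minimizers of the Schrödinger–Poisson–Slater energy are radial for $2<p<3$. We give a short, self-contained proof. It does not use the implicit function theorem, or the symmetry, uniqueness or nondegeneracy of the limiting ground state. The key observation is that reflecting a minimizer in a plane that bisects its mass gives an approximate critical point, with an error much smaller than the asymmetry of the minimizer.

## 1. Introduction

For $U\in H^1=H^1(\mathbb R^3;\mathbb C)$ let
$$
\mathcal E(U)=\frac12\int|\nabla U|^2+\frac14\iint\frac{|U(x)|^2|U(y)|^2}{|x-y|}\,dx\,dy-\frac1p\int|U|^p .
$$

**Theorem 1** (Georgiev–Prinari–Visciglia [GPV]). *For every $2<p<3$ there is $\rho_0>0$ such that, if $0<\rho<\rho_0$, every minimizer of $\mathcal E$ on $\{U\in H^1:\|U\|_2=\rho\}$ is radially symmetric about some point.*

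### Previous work

Minimizers exist for small $\rho$, by Sánchez and Soler [SS] for $p=8/3$ and by Bellazzini and Siciliano [BS] for $2<p<3$. For $p=8/3$ and large $\rho$, Bellazzini and Ghimenti [BG] showed that restricting to radial functions strictly raises the infimum.

The proof in [GPV] rescales the problem so that the Coulomb term is small. It then relies on four facts about the unperturbed problem:

- compactness of minimizing sequences [CL];
- radial symmetry of positive solutions [GNN];
- uniqueness of the positive radial solution [K];
- nondegeneracy of that solution [W, K].

Three applications of the implicit function theorem identify each minimizer with a member of a branch of radial solutions. I know of no simpler proof in the literature. The later extension [WS] to the mass-supercritical case follows the same scheme.

For local functionals there is the reflection method of Lopes [Lo], developed further by Mariş [M]. One cuts a minimizer by a plane bisecting its mass and reflects either half. The resulting functions are again minimizers, and unique continuation forces them to equal the original one. The method extends to an attractive Coulomb term [LM]. For the repulsive term in $\mathcal E$, the change in energy has the wrong sign, and the argument breaks down.

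### What is new

We show that the sign does not matter when the Coulomb term has a small coefficient $\varepsilon$. If a minimizer is at distance $\delta$ from one of its reflections, that reflection has excess energy $O(\varepsilon\delta^2)$. It therefore solves the Euler–Lagrange equation up to an error $O(\sqrt\varepsilon\,\delta)$. This error still tends to zero after division by $\delta$, so unique continuation applies in the limit.

Of the four facts above, only compactness remains, and we include its proof. No branch of solutions is constructed, and no spectral theory or maximum principle is needed. The tools are the Sobolev, Gagliardo–Nirenberg and Hardy inequalities, the theorems of Rellich and Plancherel, and the Brezis–Lieb lemma.

The form of the Coulomb term is irrelevant, so we prove a more general statement. Put
$$
E(u)=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p,\qquad S=\{u\in H^1:\|u\|_2=1\}.
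$$
We regard $H^1$ as a real Hilbert space with norm $\|u\|^2=\|\nabla u\|_2^2+\|u\|_2^2$. The pairing $\langle f,\varphi\rangle$ between $H^{-1}$ and $H^1$ extends $\operatorname{Re}\int f\bar\varphi$.

**Theorem 2.** *Let $2<p<10/3$. Let $W:H^1\to[0,\infty)$ be a $C^2$ functional, invariant under all isometries of $\mathbb R^3$, with $W,W',W''$ bounded on bounded sets. Then, for all sufficiently small $\varepsilon>0$, every minimizer of $E+\varepsilon W$ on $S$ is radially symmetric about some point.*

*Theorem 2 implies Theorem 1.* Let $W=\mathcal E-E\ge0$ be the Coulomb term. By Hardy's inequality,
$$
\sup_x\int\frac{|f(y)|\,|g(y)|}{|x-y|}\,dy\le2\|\nabla f\|_2\|g\|_2 .
$$
So $W$ is the diagonal of a bounded real four-linear form on $H^1$, and it satisfies the hypotheses. Write $U(x)=\rho\kappa^{3/2}u(\kappa x)$ with $\kappa=\rho^{2(p-2)/(10-3p)}$. Then $\|U\|_2=\rho\|u\|_2$ and
$$
\mathcal E(U)=\rho^2\kappa^2\big(E(u)+\varepsilon W(u)\big),\qquad \varepsilon=\rho^{8(3-p)/(10-3p)} .
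$$
Since $p<3$, we have $\varepsilon\to0$ as $\rho\to0$. ∎

## 2. Two classical lemmas

The first lemma is due to Cazenave and Lions [CL, Li]. The second is an elementary case of unique continuation, proved by Carleman's method of exponential weights. We include both proofs for completeness.

**Lemma 3.** *Let $2<p<10/3$ and $I=\inf_S E$. Then $-\infty<I<0$. If $u_n\in S$ and $E(u_n)\to I$, then $(u_n)$ is bounded in $H^1$, and a subsequence converges in $L^2\cap L^p$ after translations.*

*Proof.* On $S$, the Gagliardo–Nirenberg inequality gives $\|u\|_p^p\le C\|\nabla u\|_2^{3(p-2)/2}$, and the exponent on the right is less than $2$. Hence $I>-\infty$ and $(u_n)$ is bounded. Testing with $t^{3/2}u(tx)$ for small $t>0$ gives $I<0$. In particular, $\liminf\|u_n\|_p>0$.

Summing Sobolev's inequality over the unit lattice cubes $\Gamma$ gives
$$
\|u_n\|_p^p\le C\|u_n\|^2\,\sup_\Gamma\|u_n\|_{L^p(\Gamma)}^{p-2}.
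$$
By Rellich's theorem we may therefore translate and pass to a subsequence so that $u_n\to Q\ne0$ weakly in $H^1$ and almost everywhere. Put $r_n=u_n-Q$ and $m=\|Q\|_2^2\in(0,1]$. The Brezis–Lieb lemma [BL] gives $\|u_n\|_p^p=\|Q\|_p^p+\|r_n\|_p^p+o(1)$. Together with weak convergence, this yields
$$
E(u_n)=E(Q)+E(r_n)+o(1),\qquad \|r_n\|_2^2\to1-m .
$$
Since $E(tf)\ge t^pE(f)$ for $0\le t\le1$, we have $E(f)\ge I\|f\|_2^p$ whenever $\|f\|_2\le1$. Therefore
$$
I\ge I\big(m^{p/2}+(1-m)^{p/2}\big).
$$
As $I<0$ and $p>2$, this forces $m=1$. So $r_n\to0$ in $L^2$, and in $L^p$ by interpolation. ∎

**Lemma 4.** *Suppose that $z\in H^1$ vanishes on $\{x_1<0\}$, and that the distribution $\Delta z$ is a function with $|\Delta z|\le M|z|$ on $\mathbb R^3$, for a constant $M$. Then $z=0$.*

*Proof.* For $\tau>M$, both $z$ and $g=e^{-\tau x_1}z$ belong to $H^2$, and
$$
e^{-\tau x_1}\Delta z=(\Delta+\tau^2+2\tau\partial_1)g .
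$$
The symbol $\tau^2-|\xi|^2+2i\tau\xi_1$ has modulus at least $2\tau|\xi_1|$. Hence $2\tau\|\partial_1g\|_2\le M\|g\|_2$ by Plancherel's theorem.

Let $\Sigma=\{0<x_1<1\}$. Integrating from $x_1=0$ gives $\|g\|_{L^2(\Sigma)}\le\|\partial_1g\|_2$, so
$$
2\tau\|g\|_{L^2(\Sigma)}\le M\|g\|_{L^2(\Sigma)}+Me^{-\tau}\|z\|_2 .
$$
Since $|g|\ge e^{-\tau}|z|$ on $\Sigma$, we obtain $(2\tau-M)\|z\|_{L^2(\Sigma)}\le M\|z\|_2$. Letting $\tau\to\infty$ shows that $z=0$ on $\Sigma$. Now repeat the argument on successive strips. ∎

## 3. Proof of Theorem 2

It suffices to prove the following.

**Claim.** *For small $\varepsilon$, every minimizer $u$ is symmetric with respect to every plane that bisects the measure $|u|^2dx$.*

Indeed, choose the origin so that each of the three coordinate planes bisects $|u|^2dx$. The Claim gives $u(-x)=u(x)$. Every plane through the origin then bisects $|u|^2dx$, so $u$ is invariant under the reflections in all these planes. These reflections generate $O(3)$, so $u$ is radial.

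To remove the constraint, define for $f\neq0$
$$
J(f)=E(f/\|f\|_2),\qquad K(f)=W(f/\|f\|_2),\qquad J_\varepsilon=J+\varepsilon K .
$$
A minimizer of $E+\varepsilon W$ on $S$ minimizes $J_\varepsilon$ on $H^1\setminus\{0\}$. The functionals $J$ and $K$ are $C^2$, and their first two derivatives are bounded on each set $\{\|f\|\le R,\ \|f\|_2\ge\frac12\}$. For $f\in S$, the chain rule gives
$$
J'(f)=-\Delta f+\lambda(f)f-|f|^{p-2}f,\qquad \lambda(f):=\|f\|_p^p-\|\nabla f\|_2^2\ \ge\ -2E(f). \tag{1}
$$

Suppose the Claim fails. After rigid motions, there are $\varepsilon_n\to0$ and corresponding minimizers $u_n$ such that $\{x_1=0\}$ bisects $|u_n|^2dx$, but $u_n\ne u_n\circ\sigma$. Here $\sigma(x_1,x')=(-x_1,x')$. We pass to subsequences freely, and $C$ denotes constants independent of $n$.

### Step 1. The minimizers converge to a bounded function

For each $f\in S$ we have $E(u_n)\le E(f)+\varepsilon_nW(f)$, so $E(u_n)\to I$. By Lemma 3, $(u_n)$ is bounded in $H^1$, and some translates $u_n(\cdot+y_n)$ converge in $L^2\cap L^p$.

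For large $n$, a ball of fixed radius about $y_n$ carries more than half of the mass of $u_n$, so it meets the plane $\{x_1=0\}$. The first coordinates of the $y_n$ are thus bounded, and we may assume that they converge. Hence, after translations *parallel to the plane*,
$$
u_n\to Q\quad\text{in }L^2\cap L^p\text{ and weakly in }H^1 .
$$

By (1), we may assume that $\lambda_n:=\lambda(u_n)\to\omega\ge-2I>0$. Since $J'(u_n)=-\varepsilon_nK'(u_n)\to0$, we get
$$
-\Delta Q+\omega Q=|Q|^{p-2}Q .
$$
The right side is in $L^2$, because $2<2(p-1)<6$. Hence $Q\in H^2\subset L^\infty$.

### Step 2. The reflection is almost critical

In this step $n$ is large, and we omit it from the notation. Set
$$
v(x)=u(-|x_1|,x'),\qquad w(x)=u(|x_1|,x'),\qquad h=v-u,\qquad k=w-u .
$$
Since the plane bisects the mass, $v,w\in S$. Directly from the definitions,
$$
E(v)+E(w)=2E(u),\qquad u+h+k=u\circ\sigma,\qquad k=-h\circ\sigma .
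$$
The function $h$ vanishes on $\{x_1<0\}$, and $\delta:=\|h\|=\|k\|$ satisfies $0<\delta\le C$.

By invariance, $W(u+h+k)=W(u)$. The change in $W$ is therefore a mixed second difference:
$$
\begin{aligned}
W(v)+W(w)-2W(u)&=W(u+h)+W(u+k)-W(u)-W(u+h+k)\\
&=-\int_0^1\!\!\int_0^1W''(u+rh+sk)[h,k]\,dr\,ds\ \le\ C\delta^2 .
\end{aligned}
$$
Since $J_\varepsilon(w)\ge J_\varepsilon(u)$, it follows that
$$
J_\varepsilon(v)\le J_\varepsilon(u)+C\varepsilon\delta^2. \tag{2}
$$

Put $t=\sqrt\varepsilon\,\delta\le\frac12$. For $\|\varphi\|=1$, minimality, Taylor's formula and (2) give
$$
0\le J_\varepsilon(v-t\varphi)-J_\varepsilon(u)\le Ct^2-t\langle J_\varepsilon'(v),\varphi\rangle .
$$
Thus $\|J_\varepsilon'(v)\|_{H^{-1}}\le Ct$, whereas $J_\varepsilon'(u)=0$.

Every function on the segment from $u$ to $v$ equals $u$ on $\{x_1<0\}$, so it has $L^2$ norm at least $1/\sqrt2$. Hence $\|K'(v)-K'(u)\|_{H^{-1}}\le C\delta$, and we conclude that
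$$
\|J'(v)-J'(u)\|_{H^{-1}}\le C\sqrt\varepsilon\,\delta. \tag{3}
$$

### Step 3. Divide by $\delta$ and pass to the limit

Restore the index $n$, and put
$$
z_n=\frac{v_n-u_n}{\delta_n},\qquad \mu_n=\frac{\lambda(v_n)-\lambda(u_n)}{\delta_n},\qquad a_n=(p-1)\big(|u_n|+|v_n|\big)^{p-2}.
$$
The mean value inequality gives
$$
\big||v_n|^{p-2}v_n-|u_n|^{p-2}u_n\big|\le a_n|v_n-u_n| .
$$
So (1) and (3) yield, for every $\varphi\in H^1$,
$$
\big|\langle-\Delta z_n+\lambda_nz_n+\mu_nv_n,\varphi\rangle\big|\le\int a_n|z_n||\varphi|+C\sqrt{\varepsilon_n}\,\|\varphi\| . \tag{4}
$$

We have $\|z_n\|=1$. Also $|\mu_n|\le C$, because $\lambda(\cdot)$ is Lipschitz on bounded sets. We may thus assume that $\mu_n\to\mu$, and that $z_n\to z$ weakly in $H^1$ and strongly in $L^p_{\rm loc}$. The limit $z$ vanishes on $\{x_1<0\}$. By Step 1,
$$
v_n\to V:=Q(-|x_1|,x')\ \text{ in }L^2\cap L^p,\qquad a_n\to a:=(p-1)(|Q|+|V|)^{p-2}\ \text{ in }L^{p/(p-2)},
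$$
and $a$ is bounded.

Letting $n\to\infty$ in (4), we obtain
$$
|\langle-\Delta z+\omega z+\mu V,\varphi\rangle|\le\int a|z||\varphi|\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^3).
$$
Since $a|z|\in L^2$, it follows that $\Delta z\in L^2(\mathbb R^3)$ and
$$
|-\Delta z+\omega z+\mu V|\le a|z|\quad\text{a.e. in }\mathbb R^3 .
$$
On $\{x_1<0\}$ this reads $\mu V=0$. Since $V$ has mass $\frac12$ there, $\mu=0$. Hence $|\Delta z|\le(\omega+\|a\|_\infty)|z|$, and Lemma 4 gives $z=0$.

Consequently $|z_n|^2\rightharpoonup0$ in $L^{p/2}$. Since $a_n$ converges strongly in the dual space $L^{p/(p-2)}$, we get $\int a_n|z_n|^2\to0$. Taking $\varphi=z_n$ in (4) now gives
$$
\min(1,\lambda_n)\le\|\nabla z_n\|_2^2+\lambda_n\|z_n\|_2^2\le|\mu_n|+\int a_n|z_n|^2+C\sqrt{\varepsilon_n}\longrightarrow0 .
$$
This contradicts $\lambda_n\to\omega>0$. The Claim follows, and with it Theorems 2 and 1. ∎

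## 4. Remarks

1. The proof treats complex-valued minimizers directly, with no reduction to positive functions. It applies unchanged if one minimizes over real-valued functions.

2. For $3<p<10/3$, the parameter $\varepsilon=\rho^{8(3-p)/(10-3p)}$ tends to zero as $\rho\to\infty$. In that range, Theorem 2 shows that minimizers of $\mathcal E$ with large mass are radial.

3. As in [GPV], the threshold $\rho_0$ comes from compactness and is not explicit. The implicit function argument of [GPV] also gives local uniqueness of solutions near the limiting ground state. That is not part of Theorem 1, and we neither use nor reprove it.
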